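\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\title{Online Square Packing: A Short Analysis of Slot Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online packing of squares into a strip of width~1, where each square enters from above, must avoid earlier squares on its way down, and must end up resting on something. The main theorem of Fekete, Kamphans, and Schweer states that their {\em SlotAlgorithm} is asymptotically $\frac{34}{13}\approx 2.6154$-competitive. We prove this theorem, with the smaller factor $\frac{13}{5}$, by one induction with two cases. The idea is to bound the heights in all partitions of the strip into slots at once. The same induction shows that a variant of a recent strategy by Rasmussen is $\frac{16}{7}\approx 2.2857$-competitive, which improves on his factor of $2.37332$.
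\end{abstract}

\section{Introduction}

\subsection{Packing Problems}

When goods are loaded into a container from above, free space is not always usable space. An item has to get to its place, and it has to be held up once it is there. If the items also arrive one by one, some holes are unavoidable. A natural way to analyze a packing strategy is to describe these holes and to find an item that pays for each of them, but the holes can have complicated shapes. In this paper we analyze such strategies without looking at any hole. We only keep track of how high the packing is over certain intervals.

\subsection{Problem Statement}

Squares $A_1,\ldots,A_n$ with side lengths $a_1,\ldots,a_n\in(0,1]$ are to be packed, axis-parallel and without overlap, into the strip $S=[0,1]\times[0,\infty)$. The position of $A_i$ is fixed before $A_{i+1}$ is revealed. There are two further rules.

{\em Tetris constraint}: Each square travels from above the packing to its position without colliding with an earlier square.

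{\em Gravity constraint}: It never rises on the way, and in its final position its bottom side shares a segment with the bottom of $S$ or with the top side of an earlier square.

The goal is to minimize the height of the packing. Let $\OPT$ be the least height of any packing of the squares into $S$. A strategy is {\em (asymptotically) $c$-competitive} if its height is always at most $c\cdot\OPT+O(1)$. Our upper bounds use only that $\OPT\ge\sum_i a_i^2$.

\subsection{Related Work}\label{sec:related}

\paragraph{Strip Packing}
Without the two constraints, the problem is a special case of strip packing. Baker {\em et al.}~\cite{bcr} analyze the offline bottom-left heuristic, and Baker and Schwarz~\cite{bs} introduce shelf algorithms for the online case. For rectangles of equal width, one obtains the list scheduling problem of Graham~\cite{graham}.

\paragraph{Strip Packing with Tetris Constraint}
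Azar and Epstein~\cite{ae} give a $4$-competitive strategy for rectangles that may be rotated. Their items need no support from below.

\paragraph{Strip Packing with Tetris and Gravity Constraint}
For squares, Fekete {\em et al.}~\cite{fks,fksj} give the factor $3.5$ for the strategy {\em BottomLeft}, which we do not treat here, and the factor $\frac{34}{13}$ for the SlotAlgorithm. For the latter, they enlarge every square by a shadow and charge the remaining free space to the squares above it. They bound each charge by means of an auxiliary sequence of squares, three inductive claims, and a maximization over all such sequences.\footnote{In the version~\cite{fks}, this maximization has a gap. In the notation used there, the maximum is said to be attained for $k_{j+1}=k_j+2$, which gives $\frac{2}{13}4^{-k_1}$. However, side lengths $\tilde a_{j+1}$ slightly above $2^{-k_j-2}$ give $k_{j+1}=k_j+1$, and then the same expression approaches $\sum_j\frac18 4^{-k_j}=\frac16 4^{-k_1}$. This corresponds to the factor $\frac83>\frac{34}{13}$. We have not checked the journal version on this point. Theorem~\ref{thm:main} shows that the stated theorem is nevertheless true.}

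The closest earlier work is by Rasmussen~\cite{ras}, who obtains the factor $2.37332$ with a different strategy, {\em AsymmetricSlots}. He maintains a virtual height profile, divides the history of every slot into open and completed phases, and proves two inequalities for these phases by a simultaneous induction. His argument requires slots to be cut unevenly, with the wider part taking more than $57\%$, so it does not cover the SlotAlgorithm.

\subsection{Our Results}

We prove that the SlotAlgorithm is $\frac{13}{5}$-competitive, however it breaks ties (Section~\ref{sec:slot}). As $\frac{13}{5}<\frac{34}{13}$, this contains the main theorem of~\cite{fks}. The proof is self-contained and needs no charging scheme, virtual profile, or phases. A small change gives the factor $\frac{28}{11}\approx2.5455$.

Two of its ingredients have appeared before. A credit proportional to the squared width of a slot is used by Rasmussen~\cite{ras}, and our Case~1 is essentially his estimate for small squares, which in turn resembles Graham's argument~\cite{graham}. What is new is to state the invariant for {\em every} partition into slots, and to state it for the true heights. The first makes phases unnecessary. The second lets us use the space that a square leaves free in its slot, which brings the factor below~$\frac{34}{13}$.

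The later sections are not needed for the main theorem. Section~\ref{sec:asym} applies the same proof to uneven slots and obtains the factor $\frac{16}{7}$, to our knowledge the best so far. Section~\ref{sec:lower} gives a lower bound for the SlotAlgorithm.

\section{The Strategy {\em SlotAlgorithm}}\label{sec:slot}

\subsection{The Algorithm}

A {\em slot} is an interval $T=[i2^{-k},(i+1)2^{-k})$ with integers $k\ge0$ and $0\le i<2^k$. We write $|T|$ for its width. Any two slots are nested or disjoint. To {\em drop} a square into $T$ means to align its left side with the left end of $T$, above the packing, and to lower it vertically until it is supported. Such a move obeys both constraints.

Given a square of side length $a$, the SlotAlgorithm~\cite{fks} takes the power of two $u$ with $a\le u<2a$. It drops the square into a slot of width $u$ in which the square comes to rest lowest. Ties may be broken arbitrarily.

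\subsection{Analysis}

A square {\em meets} a slot $T$ if some interior point of the square has its $x$-coordinate in $T$. The {\em height} $h(T)$ is the largest $y$-coordinate reached by a square that meets $T$, or $0$ if there is no such square. A {\em partition} is a finite set $\PP$ of disjoint slots with union $[0,1)$. Its {\em value} is
\[
V(\PP)=\sum_{T\in\PP}\Bigl(|T|\,h(T)-\tfrac15|T|^2\Bigr).
\]

\begin{theorem}\label{thm:main}
The SlotAlgorithm produces a packing of height at most $\frac{13}{5}\sum_{i=1}^n a_i^2+\frac15$. In particular, it is (asymptotically) $2.6$-competitive.
\end{theorem}

\begin{proof}
We show by induction on $n$ that
\[
V(\PP)\le\tfrac{13}{5}\sum_{i=1}^n a_i^2\qquad\text{for every partition }\PP .
\]
The theorem is the case $\PP=\{[0,1)\}$. For $n=0$, all values are negative.

Let the next square $A$ have side length $a$. Suppose that it is dropped into the slot $U$ of width $u<2a$, and that its bottom side ends up at height $b$. We write $h,V$ for heights and values before this step, and $h',V'$ for those after it. Then $h'(T)=\max\{h(T),b+a\}$ if $A$ meets $T$, and $h'(T)=h(T)$ otherwise. Moreover,
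\begin{equation}\label{eq:greedy}
h(T)\ge b\qquad\text{for every slot $T$ with }|T|\ge u,
\end{equation}
because otherwise $A$ would have come to rest lower in a subslot of $T$ of width $u$.

Given a partition $\PP$, it suffices to find a partition $\QQ$ with $V'(\PP)-V(\QQ)\le\frac{13}{5}a^2$. As slots are nested or disjoint, there are two cases.

\medskip\noindent
{\bf Case 1: Some $T\in\PP$ strictly contains $U$.}
If $h'(T)=h(T)$, take $\QQ=\PP$. Otherwise $h'(T)=b+a$, and we obtain $\QQ$ by splitting $T$ into its two halves. Both have height at least $b$ by~\eqref{eq:greedy}. With $w=|T|$, we get
\[
V'(\PP)-V(\QQ)\le\Bigl(w(b+a)-\tfrac15w^2\Bigr)-\Bigl(wb-\tfrac1{10}w^2\Bigr)
=\tfrac52a^2-\tfrac1{10}(w-5a)^2\le\tfrac52a^2 .
\]

\noindent
{\bf Case 2: $U$ is a union of members of $\PP$.}
We obtain $\QQ$ by merging these members into $U$. Since $b\le h(U)$, those that $A$ meets have new height at most $h(U)+a$, and the others at most $h(U)$. Let $W$ be the total width of the members that $A$ meets, and let $v$ be the width of the rightmost one. Keeping only the quadratic term of this one member, we get
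\begin{equation}\label{eq:merge}
V'(\PP)-V(\QQ)\le\Bigl(u\,h(U)+aW-\tfrac15v^2\Bigr)-\Bigl(u\,h(U)-\tfrac15u^2\Bigr)
=aW+\tfrac15(u^2-v^2).
\end{equation}
Clearly $W\le u$. Also $W\le a+v$, because $A$ starts at the left end of $U$ and so spans all members of $\PP$ that it meets, except possibly the rightmost. Widths are powers of two, so $v\ge u/2$ or $v\le u/4$. Using $u<2a$, we bound the right-hand side of~\eqref{eq:merge} by
\begin{align*}
au+\tfrac15\cdot\tfrac34u^2&<\bigl(2+\tfrac35\bigr)a^2=\tfrac{13}{5}a^2&&\text{if }v\ge u/2,\\
a\bigl(a+\tfrac14u\bigr)+\tfrac15u^2&<\bigl(\tfrac32+\tfrac45\bigr)a^2<\tfrac{13}{5}a^2&&\text{if }v\le u/4.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The height is also at most $\frac{28}{11}\sum_i a_i^2+\frac2{11}$. To see this, replace $\frac15$ by $\frac2{11}$ in the definition of~$V$. Case~2 then gives the factors $2+\frac6{11}=\frac{28}{11}$ and $\frac32+\frac8{11}<\frac{28}{11}$. In Case~1, split $T$ into slots of width $u$. From $u\le w/2$ and $u<2a$ we have $u\le\frac18w+\frac32a$, so
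\[
V'(\PP)-V(\QQ)\le wa-\tfrac2{11}w(w-u)\le\tfrac{28}{11}a^2-\tfrac7{44}(w-4a)^2 .
\]
\end{remark}

\section{The Strategy {\em MirroredSlots}}\label{sec:asym}

\subsection{The Algorithm}

Let $p=\frac9{16}$ and $q=\frac7{16}$. In this section, slots are defined recursively: $[0,1)$ is a slot, and a slot of width $w$ is cut into two slots, a {\em narrow part} of width $qw$ on the left and a {\em wide part} of width $pw$ on the right. Dropping, heights, and partitions are defined as before.

A square of side length $a$ starts at the slot $[0,1)$. At a slot of width $w$, it proceeds as follows:
\begin{itemize}
\item If $a>pw$, it is dropped into this slot.
\item If $qw<a\le pw$, it moves on to the wide part.
\item If $a\le qw$, it moves on to a part of least height.
\end{itemize}
The square always fits into its current slot, and the widths shrink geometrically, so it is eventually dropped. This rule is due to Rasmussen~\cite{ras}. Our only changes are that the wide part lies on the right, that true heights are compared instead of virtual ones, and that $p$ is smaller.

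\subsection{Analysis}

\begin{theorem}\label{thm:asym}
MirroredSlots produces a packing of height at most $\frac{16}{7}\sum_{i=1}^n a_i^2+\frac29$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:main}, with the coefficient $\delta=\frac29$ in place of $\frac15$ in the definition of $V$. Now $u<a/p$, and instead of~\eqref{eq:greedy} we have $b\le h(U)$. Given $\PP$, we need a partition $\QQ$ for which $\Delta=V'(\PP)-V(\QQ)$ is at most $\frac{16}{7}a^2$.

\medskip\noindent
{\bf Case 1: Some $T\in\PP$ of width $w$ strictly contains $U$.}
As before, we may assume that $h'(T)=b+a$. If $a>qw$, take $\QQ=\PP$. Since $b\le h(T)$, we get $\Delta\le wa<\frac{16}{7}a^2$. If $a\le qw$, then $U$ lies in a part of $T$ of least height, so both parts have height at least $b$. Splitting $T$ into them gives
\[
\Delta\le wa-\delta(1-p^2-q^2)w^2=wa-\tfrac7{64}w^2\le\tfrac{16}{7}a^2 .
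\]

\noindent
{\bf Case 2: $U$ is a union of members of $\PP$.}
Merging them gives $\Delta\le aW+\delta(u^2-v^2)$ with $W\le\min\{u,a+v\}$, exactly as in~\eqref{eq:merge}. Because $a>qu$, the square reaches into the wide part of $U$. Hence, the rightmost member that it meets is $U$, the wide part, or a proper subslot of the wide part. Thus $v\ge pu$ or $v\le p^2u$, and
\begin{align*}
\Delta&\le au+\delta(1-p^2)u^2<\bigl(1/p+\delta/p^2-\delta\bigr)a^2<2.26\,a^2&&\text{if }v\ge pu,\\
\Delta&\le a(a+p^2u)+\delta u^2<\bigl(1+p+\delta/p^2\bigr)a^2<2.27\,a^2&&\text{if }v\le p^2u.
\end{align*}
Both bounds are less than $\frac{16}{7}a^2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Fekete {\em et al.}~\cite{fks} note that the SlotAlgorithm is no better than $2$-competitive. An analysis that allows arbitrary tie-breaking, as ours does, cannot get that far.

\begin{theorem}
Suppose that the SlotAlgorithm breaks ties in favor of slots that are left halves of other slots. Then it is not $c$-competitive for any $c<\frac{12}{5}$.
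\end{theorem}

\begin{proof}
Fix $w=2^{-k}$ with $k\ge1$ and $0<\varepsilon<w/4$. Let $s=w/4+\varepsilon$ and $t=w/2+\varepsilon$. A {\em round} consists of $1/w$ squares of side length $s$, followed by $1/w$ squares of side length $t$.

Suppose that all slots of width $w$ have the same height $H$, attained by the bottom of $S$ or by a left-aligned square of side length $t$. Then a small square would come to rest at height $H$ in either half of each of these slots. So every left half receives one small square, after which every slot of width $w$ receives one large square. This restores the initial situation at height $H+s+t$.

After $N$ rounds, the height is $N(s+t)$ and the total area is $F=N(s^2+t^2)/w$. If we pack equal squares in rows, all but two rows are filled to a width of at least $1-w$. Hence $\OPT\le F/(1-w)+2w$. Letting $N\to\infty$ and then $\varepsilon\to0$, we get $c\ge\frac{12}{5}(1-w)$, and $w$ can be arbitrarily small.
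\end{proof}

\section{Conclusion}

One inequality, stated for all partitions of the strip into slots, suffices to analyze both the SlotAlgorithm and its uneven relative. With worst-case tie-breaking, the ratio of the SlotAlgorithm lies between $\frac{12}{5}$ and $\frac{28}{11}$; we do not know its exact value. No strategy can guarantee less than $2$ times the total area, up to an additive constant, as squares of side length slightly above $\frac12$ show. It remains open whether the gap between $2$ and $\frac{16}{7}$ can be closed by a better choice of slots.

\end{document}
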